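\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\step}[1]{\medskip\noindent\emph{Step #1.}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Rl}{\mathcal{R}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\bf Greedy Pinching, Hyperbolic Volume, and the Pants Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The pants graph is the standard combinatorial model for Weil--Petersson geometry. Brock showed that it is quasi-isometric to Teichm\"uller space, and that it estimates the volumes of quasi-Fuchsian convex cores \cite{Br}. Margalit showed that, with few exceptions, its automorphisms are mapping classes \cite{Ma}. Brock's constants depend on the surface, and his estimate refers to a shortest path, which is chosen with both endpoints in view. In this paper we study a rule that never looks ahead: given a list of curves, shorten each one in turn by its gradient flow. We prove that, for round curves on a punctured sphere, this rule computes volume up to an \emph{absolute} constant. It follows that no path in the pants graph beats it by more than an absolute factor, apart from an additive term linear in the numbers of punctures and curves.

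Let $S$ be a sphere with $n\ge5$ punctures, all on the equator. An essential simple closed curve is \emph{round} if it meets the equator twice. Let $\T$ be the Teichm\"uller space of $S$, with Weil--Petersson distance $d$, and let $\Rl\subset\T$ consist of the doubles of ideal $n$-gons. The symbols $\lesssim$ and $\asymp$ and the letters $c,C$ refer to positive absolute constants. In particular, these do not depend on $n$.

Fix $X_0\in\Rl$ on which all curves of some round pants decomposition have length $1$. Given round curves $\al_1,\dots,\al_m$, obtain $X_j$ from $X_{j-1}$ by following $-\nabla\ell_{\al_j}$ until $\al_j$ has length at most $1$. We call this \emph{greedy pinching}, and measure its cost in two ways:
\[
L=n+m+\sum_{j=1}^m\ell_{\al_j}(X_{j-1}),\qquad
E=n+m+\sum_{j=1}^m d(X_{j-1},X_j)^2 .
\]
The list is \emph{reduced} if any two occurrences of a curve are separated by a curve that crosses it. Write $D_j$ for the Dehn twist about $\al_j$, and $\vol(X,Y)$ for the volume of the convex core of the quasi-Fuchsian manifold with conformal boundary $(X,Y)$.

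\bigskip\noindent{\bf Main Theorem.} {\em Let $\al_1,\dots,\al_m$ be a reduced list of round curves, and let $\psi=D_1^{k_1}\cdots D_m^{k_m}$. If all the $|k_j|$ are sufficiently large, in terms of the list, then}
\[
L\ \asymp\ E\ \asymp\ n+\vol(X_0,\psi X_0).
\]

\noindent{\bf Corollary.} {\em Let $\al_1,\dots,\al_m$ be any round curves. Let $p_0,\dots,p_m$ be any pants decompositions with $p_0$ round and $\al_j\in p_j$. Then, with $d_P$ the distance in the pants graph,}
\[
L\ \asymp\ E\ \lesssim\ n+m+\sum_{j=1}^m d_P(p_{j-1},p_j).
\]

The two comparisons of the Main Theorem are proved in Sections~\ref{LE} and~\ref{EV}, and the Corollary is deduced at the end.

The braid $\psi$ has twist regions on arbitrarily many strands. For links with long twist regions on two strands, volume is comparable to the number of regions \cite{FKP}; upper bounds for certain wider regions appear in \cite{CFKNP}. Explicit upper bounds for volume in terms of pants distance and Weil--Petersson distance are due to Agol \cite{Ag} and Schlenker \cite{Sc}. The work closest in method to ours is that of Bridgeman--Brock--Bromberg \cite{BBB1,BBB2}. They obtain lower bounds, with constants depending on the surface, from the gradient flow of renormalized volume.

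The Corollary is a Weil--Petersson form of the dynamic optimality conjecture of Sleator--Tarjan \cite{ST}. Round pants decompositions are triangulations of a polygon, or binary trees, and rotations of trees are elementary moves. Bringing a key to the root of a search tree amounts to acquiring at most two prescribed round curves. The conjecture asks that a rule with no knowledge of future requests be within a constant factor of the best sequence of rotations. A factor $O(\log\log n)$ is known \cite{DHIP}, and a constant is known if the rule is allowed to move for free \cite{BCK}. Here the constant factor holds with the movement charged, and against the whole pants graph. We do \emph{not} prove the conjecture for trees, since our rule moves through hyperbolic polygons. The use of volume to bound rotation distance goes back to Sleator--Tarjan--Thurston \cite{STT}.

The main difficulty is to show that each pinch uses up a definite amount of the renormalized volume $V$ of the manifold still to come. We first prove a sharp inequality for Schwarzian derivatives, which says that pinching never increases $V$. This need not give a definite decrease. However, a second operation, which depends on the future, always does. We show that this operation is cheap in the Weil--Petersson metric unless the gradient flow contracts strongly. These three facts combine in the Moreau envelope $\inf_Y\,[\,d(X,Y)^2+KV(Y)\,]$, which is our potential function.

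\section{The Spaces}

\paragraph{Teichm\"uller Space.} The Weil--Petersson metric is geodesically convex and nonpositively curved. Its completion $\overline\T$ is obtained by adding noded surfaces \cite{Mas}, and we identify a pants decomposition with the surface noded along it. The norm of a tangent vector is the $L^2$ norm of its harmonic Beltrami differential, with respect to hyperbolic area. Any other Beltrami differential representing it has at least this norm. Round curves are invariant under reflection in the equator, so their gradient flows preserve $\Rl$.

\paragraph{Length Functions.} Fix a simple closed geodesic $\al$ and write $\ell=\ell_\al$. The corresponding annular cover is
\[
A=\{z=x+iy:\ |y|<\pi/2\}/\ell\mathbb{Z},\qquad\text{with metric }|dz|/\cos y .
\]
Tensors along $\al$ are written in this coordinate. Let $W(p)=\sum\cosh^{-2}d(p,\tilde\al)$, the sum being over the lifts $\tilde\al$ of $\al$. Then $\int W=\pi\ell$ and $|\nabla\log W|\le2$. By the collar lemma, $W$ is bounded in terms of an upper bound for $\ell$. We use three known facts; see \cite{Wp}.

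\begin{itemize}
\item \emph{Gardiner's formula.} $d\ell(\mu)=\frac2\pi\Re\iint_A\mu\,dx\,dy$. Hence $|\nabla\ell|\le W$ pointwise, and $d\ell(v)=\int_\al\Re v$ for harmonic $v$.
\item \emph{Riera's formula} \cite{Ri}. If $\be$ is equal to or disjoint from $\al$, then
\[
\langle\nabla\ell_\al,\nabla\ell_\be\rangle=\frac2\pi\Big(\delta_{\al\be}\,\ell+\sum\Big(u\log\frac{u+1}{u-1}-2\Big)\Big),
\]
where $u$ runs over the hyperbolic cosines of the lengths of the common perpendiculars. Each term is positive. Comparing term by term gives $\|\nabla\ell\|^2\asymp\int_\al W$.
\item \emph{Convexity} \cite{Wp,Wf}. For harmonic $v$,
\begin{equation}\label{hess}
\operatorname{Hess}\ell(v,v)\ \gtrsim\ H(v):=\int|v|^2W=\iint_A|v|^2dx\,dy\ \gtrsim\ \int_\al|v|^2 .
\end{equation}
\end{itemize}

Thus the flow of $-\nabla\ell$ exists for all positive time, satisfies $\dot\ell\le-\frac2\pi\ell$, and converges to a surface noded along $\al$. It lengthens no curve disjoint from $\al$.

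For $X,Y\in\T$, parametrize the geodesic from $X$ to $Y$ by $[0,1]$ and put $g(X,Y)=\int_0^1\ell''(s)\,ds$. If both points move by the flow, then $d(X,Y)^2$ has derivative $-2g(X,Y)$. Since $\ell'^2\lesssim\ell H\lesssim\ell\ell''$, we also have
\begin{equation}\label{sqrt}
\ell(s)\lesssim\ell(Y)+g(X,Y)\qquad(0\le s\le1).
\end{equation}

\paragraph{Renormalized Volume.} Consider the quasi-Fuchsian group with conformal boundary $(Y,Z)$. Let $f$ be the conformal map from the universal cover of $Y$ to the corresponding component of the domain of discontinuity. Let $\phi$ be its Schwarzian derivative relative to the Fuchsian structure. In the coordinate on $A$ we have $\phi=\Sw f+\frac12$, where $\Sw$ is the ordinary Schwarzian. A fixed positive multiple $V(Y,Z)$ of the renormalized volume satisfies
\begin{equation}\label{dV}
d_YV(\mu)=2\Re\iint_Y\phi\mu\,dx\,dy,\qquad |V-c\vol|\lesssim n .
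\end{equation}
See \cite{TT,Sc,BBB1}, and \cite{GMR,VP} for manifolds with cusps. Moreover $V(Y,Y)=0$, and $V$ is invariant under the diagonal action of the mapping class group.

Nehari's bound on $\phi$ gives $|d_YV(\mu)|\le3\|\mu\|_{L^1}$. So $V(\cdot,Z)$ extends to $\overline\T$, with Lipschitz constant $C\sqrt n$, and
\begin{equation}\label{lip}
|\dot V|\lesssim\ell\quad\text{along the flow of }-\nabla\ell .
\end{equation}
Shortening the curves of a pants decomposition $p$ one after another shows that $|V(Y,Z)-V(p,Z)|$ is at most $C$ times the total length of $p$ on $Y$. Two adjacent pants decompositions both have bounded total length on some $Y$, since their common curves can be made very short. Therefore
\begin{equation}\label{pants}
|V(p,Z)-V(p',Z)|\lesssim d_P(p,p').
\end{equation}

\paragraph{Drilled Manifolds.} Fix a reduced list. Let $N_j$ be $S\times[j,m+1]$ with the curves $\al_{j'}\times\{j'\}$, $j'>j$, removed. It is atoroidal. By Thurston's hyperbolization theorem and Ahlfors--Bers theory, for each $Y\in\T$ it has a unique geometrically finite structure with bottom conformal boundary $Y$ and top conformal boundary $X_0$. The removed curves become rank two cusps.

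Filling these cusps with slopes $\pm1/k_{j'}$ restores the product and changes the top marking by the corresponding twists. The filled manifolds with the same conformal boundary converge to the drilled manifold as the slopes get long, and the core curves become arbitrarily short \cite[Theorems 1.3 and 7.1]{FPS}.

Take any sequence of exponents with $\min|k_j|\to\infty$. By the Lipschitz bound we may pass to a subsequence along which all the limits
\[
V_j(Y)=\lim V\big(Y,\,D_{j+1}^{k_{j+1}}\cdots D_m^{k_m}X_0\big),\qquad Y\in\overline\T,\quad 0\le j\le m,
\]
exist. They are finite because each twist fixes a point of $\overline\T$. The functions $V_j$ satisfy \eqref{lip} and \eqref{pants}, and $V_j\ge-Cn$. The derivative of $V_j$ is given by \eqref{dV}, with $f$ and $\phi$ taken from the bottom of $N_j$. By invariance,
\begin{equation}\label{switch}
V_{j-1}=V_j\quad\text{on surfaces noded along }\al_j .
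\end{equation}

\section{Pinching One Curve}\label{one}

In this section $\al$ is round, and all surfaces lie in $\Rl$. Put $r=\|\nabla\ell\|^2/\ell$. Along the flow, $r=-\dot\ell/\ell$.

\paragraph{Thin Parts.} {\em If $\ell\ge1$ and $p\in\al$, then $W(p)\asymp1+1/\inj(p)$.}

For the lower bound, translate $\al$ by the powers of a short loop at $p$. For the upper bound, let $P\subset\mathbb{H}^2$ be the ideal polygon containing $p$. The lifts of $\al$ are tiled by the images of $\al\cap P$ under the reflection group of $P$, so
\[
W(p)\asymp\int_{\al\cap P}\ \sum_\gamma e^{-2d(\gamma p,q)}\,dq .
\]
A unit ball contains $\lesssim1+1/\inj(p)$ of the points $\gamma p$, and $d(\gamma p,q)\ge d(p,q)$. The sum is therefore $\lesssim(1+1/\inj(p))e^{-d(p,q)}$, and we integrate.

Fix a small absolute constant $\epsilon$. A geodesic $\be$ of length less than $\epsilon$ cannot cross its mirror image, and so is round. The curve $\al$ enters the thin part only to cross the collars of such geodesics. It crosses each at most twice, and without twisting, since each crossing lies in one polygon. Along a crossing that meets $\be$ at $x_0$,
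\begin{equation}\label{thin}
W(x)\asymp e^{-|x-x_0|}/\ell_\be .
\end{equation}
Away from these crossings, $W\asymp1$ on $\al$.

\paragraph{Rate of Decay.} {\em There is an absolute $r_0\ge1$ such that $\dot r\le-2r^2$ whenever $\ell\ge1$ and $r\ge r_0$. Consequently, as long as $\ell\ge1$,}
\begin{equation}\label{rate}
r(t)\le\max\{r_0,\ 1/(2t)\}.
\end{equation}

Let $\eta>0$. Take the crossings with $\ell_\be\le\epsilon'$, and let $B\subset\al$ be the union of the intervals of radius $R$ about their centers. Such a crossing has length at least $\log(1/\epsilon')-C$. By \eqref{thin}, choosing first $R$ and then $\epsilon'$ gives
\[
|B|\le\eta\ell,\qquad\int_{\al\setminus B}W\le\eta\int_\al W+C_\eta\ell .
\]
Put $v=\nabla\ell$, so that $\|v\|^2=\int_\al\Re v$. If $\eta$ is small and $r$ is large in terms of $\eta$, then $\int_B|v|\ge\frac12\|v\|^2$. By \eqref{hess} and Cauchy--Schwarz,
\[
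\ddot\ell=2\operatorname{Hess}\ell(v,v)\gtrsim\|v\|^4/(\eta\ell).
\]
Fix $\eta$ so that this gives $\ddot\ell\ge3r^2\ell$. Then $\dot r=r^2-\ddot\ell/\ell\le-2r^2$.

\paragraph{Cost of a Step.} {\em Let $X(t)$, $0\le t\le T$, be one step of greedy pinching, and let $I=\int_0^T\ell\,dt$. Then}
\begin{equation}\label{cost}
1+I\asymp1+d(X(0),X(T))^2,\qquad
I\lesssim\begin{cases}1&\text{if }T\le2,\\ \ell(X(2))&\text{if }T>2.\end{cases}
\end{equation}

Assume $T>0$, and let $T'=\min\{T,2\}$. By \eqref{rate}, $\ell(t)\lesssim\ell(T')\sqrt{T'/t}$ for $t\le T'$. After time $T'$, the length decays exponentially and $r\le r_0$. Hence $I\lesssim\ell(T')$, and the path has length $\int\sqrt{r\ell}\,dt\lesssim\sqrt{\ell(T')}\lesssim\sqrt{1+I}$. Conversely, by convexity, $\frac12d(X(t),X(T))^2$ has derivative at most $1-\ell(t)$. The flow spends bounded time in the range $1\le\ell\le2$, so $I\lesssim1+d(X(0),X(T))^2$.

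\section{Proof of $L\asymp E$}\label{LE}

Let $I_j$ be the value of $I$ for step $j$. By \eqref{cost},
\begin{equation}\label{EI}
E\asymp n+m+\sum I_j .
\end{equation}
Exponential decay gives $I_j\le\frac\pi2\ell_{\al_j}(X_{j-1})$, so $E\lesssim L$. For the converse we must pay for the time $\al_j$ spends in thin collars. Put
\[
\Theta=\sum_\be(1/\ell_\be-1/\epsilon)_+ ,
\]
summed over simple closed geodesics. By the collar lemma, $\Theta(X_0)=0$. Fix a step, write $\al=\al_j$, and let $\Theta_j$ be the part of $\Theta(X_{j-1})$ coming from curves that cross $\al$. These curves contribute nothing to $\Theta(X_j)$, again by the collar lemma.

\paragraph{Disjoint Curves.} {\em The remaining part of $\Theta$ grows by at most $CI_j$.}

During the step $\ell\ge1$, so $\al$ itself does not contribute. For a short $\be$ disjoint from $\al$, Gardiner's formula gives $|\dot\ell_\be|\le\int_\al W_\be$, where $W_\be$ is the function $W$ for $\be$. A point $p\in\al$ lies outside the standard collar of $\be$, whose width is $\log(1/\ell_\be)+O(1)$. Hence the term of $W_\be(p)/\ell_\be^2$ belonging to one lift is at most $C$ times the integral of $e^{-2d(p,\cdot)}$ over the corresponding lifted collar. All these collars are disjoint, so $\sum_\be W_\be(p)/\ell_\be^2\lesssim1$. Integrating over $\al$ and over time proves the claim.

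It follows that $\sum\Theta_j\lesssim\sum I_j$.

\paragraph{Crossing Curves.} {\em We have $\ell(X_{j-1})\lesssim1+I_j+\Theta_j$.}

Suppose $\ell(X_{j-1})>1$. By \eqref{thin}, $r\ell\lesssim\ell+\Theta_j$ at $X_{j-1}$. If $r$ exceeds a large absolute constant there, then $\ell\lesssim\Theta_j$. Otherwise $r$ stays bounded throughout the step, since it decreases whenever it exceeds $r_0$. In that case $\ell(X_{j-1})-1=\int r\ell\,dt\lesssim I_j$.

Summing over $j$ gives $L\lesssim E$. We have not assumed that the list is reduced.

\section{Proof of $E\asymp n+\vol$}\label{EV}

Fix $j$, and write $\al=\al_j$ and $V=V_{j-1}$. Since $\al$ is the lowest curve removed from $N_{j-1}$, it is parabolic in the bottom surface group. On the strip $|y|<\pi/2$ we may therefore normalize the univalent map $f$ so that
\[
f(z+\ell)=f(z)+2 .
\]
We prove three estimates, and then assemble them.

\subsection{Monotonicity}\label{mono}

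{\em For every such univalent $f$ we have $\Re\int_0^\ell(\Sw f+\frac12)\,dx\ge0$. Hence $V$ does not increase along the flow of $-\nabla\ell$.}

\medskip
The second statement follows from the first, since \eqref{dV} and Gardiner's formula give $\langle\nabla V,\nabla\ell\rangle=2\Re\int_\al\phi$.

For the first, it is enough to show that every conformal embedding $F:A\to\mathbb{C}$ satisfies
\begin{equation}\label{ann}
\Re\int_0^\ell\Sw F\,dx\ge-\ell/2 .
\end{equation}
Indeed, $F=e^{\pi if/N}$ embeds the cylinder of circumference $N\ell$, and $\Sw F=\Sw f+O(N^{-2})$ on the real axis. Divide by $N$ and let $N\to\infty$. We prove \eqref{ann} by Grunsky's method.

\step{1} \emph{The Schwarzian as a trace.} We may assume that the side $y>0$ maps to the inside of the curve $F(\al)$. Let $\mathcal H$ be the space of functions $\sum g_ke^{ikx}$ on $\al$, where $k\in\frac{2\pi}\ell\mathbb{Z}$, taken modulo constants and with squared norm $\sum|k||g_k|^2$. Let $\mathcal H_\pm$ be the subspaces of positive and negative frequency.

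The Cauchy integral along $F(\al)$ defines a projection $\Pi$ onto the functions holomorphic inside, along those holomorphic outside. For $F_0=e^{2\pi iz/\ell}$ it is the orthogonal projection $\Pi_0$ onto $\mathcal H_+$. The difference $\Pi-\Pi_0$ has an analytic kernel, and $\partial_x(\Pi-\Pi_0)$ has kernel
\[
\frac1{2\pi i}\left(\frac{F'(x)F'(x')}{(F(x)-F(x'))^2}-\frac{F_0'(x)F_0'(x')}{(F_0(x)-F_0(x'))^2}\right).
\]
On the diagonal this equals $(\Sw F-\Sw F_0)/12\pi i$. Put
\[
J=\Pi_0\Pi+(1-\Pi_0)(1-\Pi)=1+(2\Pi_0-1)(\Pi-\Pi_0).
\]
Taking the trace gives
\begin{equation}\label{trace}
\int_0^\ell(\Sw F-\Sw F_0)\,dx=-12\pi\sum_{k\ne0}|k|\,(J_{kk}-1).
\end{equation}

\step{2} \emph{The area theorem.} Suppose $g$ is holomorphic inside. Its Dirichlet integral over the inside of the curve at height $y$ is nonnegative. Letting $y\to\pi/2$ gives
\[
\sum_{k<0}|k||g_k|^2e^{\pi|k|}\le\sum_{k>0}|k||g_k|^2e^{-\pi|k|}.
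\]
The symmetric inequality holds outside. Thus $J$ is injective, and it is invertible because $J-1$ is compact. Moreover $J^{-1}-1$ exchanges $\mathcal H_+$ and $\mathcal H_-$. If $q$ is the diagonal operator with entries $q_k=e^{-\pi|k|}$, the two inequalities say that
\[
J^{-1}=1-q^{1/2}Gq^{1/2},\qquad\|G\|\le1,\qquad G_{kk}=0 .
\]
In particular $J$ has the same diagonal as $(1-qG)^{-1}$.

\step{3} \emph{A matrix inequality.} Put $a=\operatorname{artanh}q$ and
\[
M(s)=(\cosh(sa)\,G-\sinh(sa))\,(\cosh(sa)-\sinh(sa)\,G)^{-1}.
\]
Writing this as $U_1U_2^{-1}$, we have $U_2^*U_2-U_1^*U_1=1-G^*G$, so $\|M\|\le1$. Also $M(0)=G$ and $M'=MaM-a$.

Let $\Lambda$ be the projection onto the frequencies $0<|k|\le k_0$. These carry the largest eigenvalues of $a$. The singular values of $MaM$ are at most those of $a$, so Ky Fan's inequality gives $|\tr\Lambda MaM|\le\tr\Lambda a$. Hence $\Re\tr\Lambda M(1)\le\Re\tr\Lambda G=0$ for every $k_0$.

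Direct computation gives $M(1)+q=(1-q^2)^{1/2}G(1-qG)^{-1}(1-q^2)^{1/2}$. Therefore
\[
|k|(J_{kk}-1)=\frac{|k|}{2\sinh\pi|k|}\,M(1)_{kk}+\frac{|k|}{e^{2\pi|k|}-1}.
\]
Both fractions decrease in $|k|$. By summation by parts, the first terms have a sum with nonpositive real part. The second terms sum to at most
\[
\frac\ell\pi\int_0^\infty\frac{k\,dk}{e^{2\pi k}-1}=\frac{\ell}{24\pi}.
\]
Since $\Sw F_0>0$, equation \eqref{trace} now gives \eqref{ann}.

\subsection{Capping Lowers Volume}\label{cut}

A \emph{capping} of $Y$ is a noded surface obtained by cutting $Y$ along $\al$ and attaching a punctured disk to each side. We require each disk to contain, along its boundary, a conformal copy of the flat cylinder $\{0\le y<\pi/2\}/\ell\mathbb{Z}$, glued to $\al$ by arclength.

\medskip\noindent
{\em If $Y\in\Rl$ has $\ell(Y)\ge1$ and $r(Y)\le r_0$, then some capping $\widehat Y$ lies in the closure of $\Rl$ and satisfies}
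\begin{equation}\label{drop}
V(\widehat Y)\le V(Y)-c\,\ell(Y)+C .
\end{equation}

\step{1} \emph{The circular polygon.} By uniqueness, the hyperbolic structure on $N_{j-1}$ is symmetric under reflection. So $f$ conjugates the reflections in the sides of the ideal polygon of $Y$ to reflections in circles. No two of these circles cross, since no product of two of the reflections is elliptic.

The two sides met by $\al$ go to vertical lines, which we take to be $\Re z=0$ and $\Re z=1$. The image of the polygon is a bounded region $P$ of the strip $\Sigma$ between them. It is bounded below and above by two chains of circular arcs, consecutive arcs being tangent. The disks bounded by these circles have disjoint interiors and lie outside $P$.

Let $P_1\subset\Sigma$ be the region above the lower chain, and $P_2\subset\Sigma$ the region below the upper chain. Then $P_1\cap P_2=P$ and $P_1\cup P_2=\Sigma$. Regard $P_1$ and $P_2$ as polygons with one new vertex at infinity, and let $\widehat Y$ be the noded surface formed by their doubles. It is a capping of $Y$, because $f$ embeds $A$ in $\mathbb{C}/2\mathbb{Z}$.

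\step{2} \emph{The Liouville action.} Let $e^u|dz|$ be the metric making $P$ an ideal hyperbolic polygon. If $\kappa$ is the Euclidean curvature of the sides, then $\Delta u=e^{2u}$ and the outward normal derivative of $u$ is $-\kappa$. The reflected copies of $P$ tile a simply connected domain in $\mathbb{C}$, whose Poincar\'e metric is $e^u|dz|$. By Koebe's theorems,
\begin{equation}\label{koebe}
|\nabla u|\le2e^u,\qquad e^{u(z)}\ge\frac1{2|z-z_0|}\quad\text{for each finite vertex }z_0 .
\end{equation}
Put
\[
\Li(P,w)=\iint_P\big(|\nabla w|^2+e^{2w}\big)+2\int_{\partial P}\kappa w\,ds,\qquad\Li(P)=\Li(P,u).
\]
This is finite, since $u=-\log|z-z_0|+O(1)$ at a vertex. By \eqref{koebe}, the flux of $u$ through a short horocycle tends to zero. Green's formula and convexity then give $\Li(P)\le\Li(P,w)$ whenever $w-u$ is bounded and has finite Dirichlet integral. The same definitions and statements apply to $P_1$ and $P_2$, with metrics $e^{u_1}|dz|$ and $e^{u_2}|dz|$.

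Let the circular side $e$ of $P$ have radius $a_e$ and subtend the angle $\theta_e$. We claim that, as $Y$ varies in $\Rl$,
\begin{equation}\label{liou}
d\big(V+\Li(P)\big)=2\sum_e\theta_e\,d\log a_e .
\end{equation}
This is a polygonal version of the variational formula in \cite{TT}. Let $P$ move by a smooth vector field $\xi$ that is M\"obius near the vertices, and put $\mu=\xi_{\bar z}$. On the boundary write $\partial_s\xi=(\lambda+i\vartheta)\,\partial_sz$. Since $u$ is the minimizer, we may differentiate with $u$ carried along by $\xi$:
\[
\dot\Li=-8\Re\iint_Pu_z^2\mu+2\Re\iint_Pe^{2u}\xi_z+2\int_{\partial P}u\,d\vartheta .
\]
Using $e^{2u}=4u_{z\bar z}$, Stokes' theorem and the boundary condition, the middle term equals
\[
8\Re\iint_Pu_{zz}\mu+2\int_{\partial P}(\vartheta\,du-\kappa\lambda\,ds).
\]
The two terms containing $\vartheta$ cancel; the errors at distance $\delta$ from a vertex are $O(\delta|\log\delta|)$. Now $2(u_{zz}-u_z^2)$ is the Schwarzian of the developing map of $P$, which is $-\phi$. So the area terms sum to $-4\Re\iint_P\phi\mu=-\dot V$. Finally,
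\[
-\int_e\kappa\lambda\,ds=\theta_e\,\dot a_e/a_e+\dot\theta_e ,
\]
and $\sum\theta_e=(n-2)\pi$ is constant. This proves \eqref{liou}.

\step{3} \emph{Sliding the chains apart.} Cut $N_{j-1}$ along the vertical annulus from $\al$ to its cusp. This exhibits the Kleinian group as an HNN extension of a geometrically finite subgroup $\Gamma$. The stable letter is a translation $b$, the meridian of the cusp. The lower chain belongs to $\Gamma$ and the upper chain to $b\Gamma b^{-1}$.

Replace $b$ by $b+i\sigma$. For large $\sigma$, Maskit's second combination theorem \cite{Mk} shows that the new group uniformizes the same manifold, with the same top. Its bottom surface $Y^\sigma\in\Rl$ has polygon $P^\sigma$, obtained from $P$ by raising the upper chain by $\sigma$. How large $\sigma$ must be is locally uniform in $Y$. Also $Y^\sigma\to\widehat Y$ as $\sigma\to\infty$.

Write $\Xi=V+\Li$. The operation $Y\mapsto Y^\sigma$ preserves all the $a_e$ and $\theta_e$. So by \eqref{liou}, $\Xi(Y)-\Xi(Y^\sigma)$ is constant along any given path in $\Rl$ once $\sigma$ is large. Join $Y$ to $Y^{\sigma_0}$, with $\sigma_0$ large. At that endpoint the difference is zero, since further sliding is a path in $\Rl$ with constant radii. Therefore
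\[
V(Y^\sigma)=V(Y)+\Li(P)-\Li(P^\sigma)\quad\text{for large }\sigma .
\]

On the horizontal segment midway between the chains of $P^\sigma$, the Schwarz lemma and \eqref{koebe} show that $e^u$ and $|\nabla u|$ are $O(1/\sigma)$. Cut along this segment. Extend $u$ from each half to the adjoining infinite half-strip: first interpolate to a constant over unit height, then subtract $\log(1+h/\sigma)$ at further height $h$. This adds $O(1/\sigma)$ to the action and produces competitors for $P_1$ and $P_2$. Letting $\sigma\to\infty$,
\[
V(\widehat Y)\le V(Y)+\Li(P)-\Li(P_1)-\Li(P_2).
\]

\step{4} \emph{A test function.} Extend $u_1$ and $u_2$ by $+\infty$ to all of $\Sigma$, and put $u_*=\min\{u_1,u_2\}$. Use $w=\max\{u_1,u_2\}$ as a competitor on $P$. There,
\[
|\nabla w|^2\le|\nabla u_1|^2+|\nabla u_2|^2,\qquad e^{2w}=e^{2u_1}+e^{2u_2}-e^{2u_*}.
\]
Since $\kappa\le0$, the boundary term only increases if we replace $w$ by $u_1$ on the lower chain and by $u_2$ on the upper chain. Hence
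\[
V(\widehat Y)\le V(Y)-\iint_\Sigma e^{2u_*}.
\]
It remains to bound this integral from below.

\step{5} \emph{Good intervals.} The arc of $\al$ in the ideal polygon has length $\ell/2$. Divide it into intervals of length $R$, discarding the remainder. The perpendicular rays from $\al$ are the vertical segments in $A$. Call an interval \emph{good} if it contains three unit subintervals whose rays, in one of the two directions, hit pairwise disjoint sets of sides.

Suppose an interval is not good, and trim a unit from each end. The projections of the vertices on one side of $\al$ then occupy a subset of diameter less than $1$, and likewise for the other side. So some subinterval of length $(R-4)/3$ is free of projections. Two distinct sides project over this subinterval, and both pass within $Ce^{-R/6}$ of its midpoint. The injectivity radius there is $\lesssim e^{-R/6}$. By Section~\ref{one}, the interval contributes $\gtrsim e^{R/6}$ to $\int_\al W$.

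But $\int_\al W\lesssim r_0\ell$. We may therefore fix an absolute $R$ for which there are at least $\ell/(4R)-1$ good intervals.

\step{6} \emph{Each good interval contributes.} Let $x$ be the center of a good interval, and $\delta=|f'(x)|$. By Koebe's distortion theorem the interval maps to within $C\delta$ of $f(x)$. The rays in one direction over a unit subinterval form a family of modulus $2/\pi$, so their images cannot all cross a round annulus of large modulus about $f(x)$. Thus some such ray hits a side and has image within $C'\delta$ of $f(x)$.

It follows that three circles of one chain, say the upper, and one circle of the lower chain come within $C'\delta$ of $f(x)$. Among three disks with disjoint interiors that meet a given ball, one has radius at most a constant times that of the ball. So $P_2$ has a vertex within $C\delta$ of $f(x)$. By \eqref{koebe}, $e^{u_2}\gtrsim1/\delta$ at distances $\lesssim\delta$ from $f(x)$.

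If the lower circle has radius at most $\delta$, the same holds for $u_1$. Otherwise its disk, on which $u_1=+\infty$, contains a nearby disk of radius $\delta$. In both cases there is a disk $B\subset\Sigma$ of radius $\asymp\delta$, within $C\delta$ of $f(x)$, on which $e^{u_*}\gtrsim1/\delta$.

The unit disks about the centers of different intervals have disjoint images, and each image contains the disk of radius $\delta/4$ about $f(x)$. Hence the disks $B$ of any one dyadic size have bounded overlap. Summing a geometric series gives $\sum_B\delta^{-2}\mathbf 1_B\lesssim e^{2u_*}$. So $\iint_\Sigma e^{2u_*}$ is at least $c$ times the number of good intervals, which proves \eqref{drop}.

\subsection{The Cost of Capping}\label{cap}

{\em For $X,Y\in\T$ and any capping $\widehat Y$ of $Y$,}
\begin{equation}\label{capcost}
d(X,\widehat Y)^2\le d(X,Y)^2+C\big(g(X,Y)+\ell(Y)\big).
\end{equation}

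The coefficient $1$ in front of $d(X,Y)^2$ is essential. Let $Y_s$, $0\le s\le1$, be the geodesic from $X$ to $Y$. Write $v$ for its harmonic velocity and $H(s)=H(v)$. We build the caps while the two halves of the surface follow this geodesic. By \eqref{hess} and \eqref{sqrt}, it suffices to construct a path from $X$ to $\widehat Y$ whose energy exceeds $d(X,Y)^2$ by at most $C\big(\ell(Y)+\int_0^1(H+\ell)\,ds\big)$.

\step{1} \emph{Motion near $\al$.} The annular covers of the $Y_s$ move by a vector field $\zeta$ with $\zeta_{\bar z}=v$ and $\zeta(z+\ell)=\zeta(z)+\ell'$, and with $\Im\zeta=0$ on the boundary. By Stokes' theorem, $\iint_A|\zeta_z|^2=\iint_A|\zeta_{\bar z}|^2=H$. Also $\bar v/\cos^2y$ is holomorphic. The Poincar\'e inequality and interior estimates for $\bar\partial$ therefore give
\begin{equation}\label{zeta}
\int_\al\big(|\Im\zeta|^2+|\zeta_x|^2+|\zeta_{xx}|^2\big)\,dx\lesssim H .
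\end{equation}

\step{2} \emph{Grafting, for $0\le s\le\frac12$.} Insert along $\al$ a flat cylinder of height $w=\tan^2\pi s$. The hyperbolic metric of the grafted surface is at most the glued metric, which is complete and has curvature at least $-1$. So the two halves contribute at most $\|v\|^2$ to the squared speed. On the cylinder, the Schwarz lemma bounds the hyperbolic density by $C/(1+\min\{y,w-y\})$.

Extend the motion over the cylinder by $\zeta(x,0)+iw'\chi(y)$, where $\chi$ rises linearly from $0$ to $1$ on the middle third. By \eqref{zeta} the cylinder contributes
\[
\lesssim H+\frac{\ell\,w'^2}{w(1+w)^2}\lesssim H+\ell .
\]
At $s=\frac12$ we reach the capping of $Y_{1/2}$ by flat half-cylinders. From now on we treat the two sides separately.

\step{3} \emph{Welding, for $\frac12\le s\le1$.} Let $U_s$ be one half of $Y_s$ together with the flat collar $0\le y\le1$. Put $b_s(x)=\Re\zeta(x,0)$. Let $\varphi_s$ be the flow of this field, normalized by $\varphi_1=\mathrm{id}$. It maps $\al\subset Y$ to $\al\subset Y_s$. Given diffeomorphisms $h_s$ from $\al\subset Y$ to Euclidean circles, weld a flat half-cylinder to the curve $y=1$ in $U_s$ by $h_s\circ\varphi_s^{-1}$. By the Schwarz lemma, the hyperbolic metric of the result is at most the complete hyperbolic metric of each piece.

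We first estimate the complete metric of $U_s$. Its universal cover is the intersection, in $\mathbb{H}^2$, of the regions $\{y<1\}$ belonging to the boundary lifts of $\al$. The complete metric of one such region is $e^{\omega}$ times that of $\mathbb{H}^2$, where
\[
e^{\omega}=\frac{a\sin\theta}{\sin a\theta},\qquad\theta=y+\frac\pi2,\qquad a=\frac{\pi}{1+\pi/2}.
\]
Thus $\omega\ge0$, and $\omega\lesssim\cos^2y$ for $y\le0$. Since $\Delta\omega=e^{2\omega}-1$, the sum of the functions $\omega$ defines a complete metric of curvature at least $-1$. This dominates the metric of $U_s$. So on the half of $Y_s$, the logarithm of the conformal factor is $\lesssim W$. It is also bounded there, because the collar has definite width. The area density is therefore at most $1+CW$ times that of $Y_s$, and this region contributes at most $\int|v|^2(1+CW)$. Over both halves this is $\|v\|^2+CH$.

On the collar the density is $\lesssim1/(1-y)$. Choose a fixed smooth $\chi(y)$, equal to $1$ near $y=0$ and to $0$ for $y\ge\frac12$, and extend the motion by
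\[
\chi(y)\,\zeta(x,0)+(1-\chi(y))\big(b_s(x)+i(y-1)b_s'(x)\big).
\]
Its Beltrami differential is $\lesssim(1-y)(|\Im\zeta|+|\zeta_x|+|\zeta_{xx}|)$, with $\zeta$ evaluated on $\al$. So the collar contributes $\lesssim H$.

The boundary of the half-cylinder moves by $\xi=(\partial_sh_s)\circ h_s^{-1}$, the sum of a linear function and a periodic one. Extend the linear part and the modes $e^{ikx}$ with $k\ge0$ holomorphically. Extend a mode with $k<0$ as $e^{ikx-|k|y}(1+2|k|y)$, whose $\bar\partial$ has modulus $2k^2ye^{-|k|y}$. In the metric $|dz|/y$, Parseval's identity shows that the half-cylinder contributes $\lesssim\|\xi'\|_*^2$. Here
\[
\|F\|_*^2=\int_{\text{period}}\int_{\mathbb{R}}\frac{|F(x+t)-F(x)|^2}{t^2}\,dt\,dx
\]
is the square of the $H^{1/2}$ seminorm.

\step{4} \emph{Choosing the weldings.} For $\frac12\le s\le\frac34$ take $h_s=\varphi_{2s-1/2}$. At $s=\frac12$ this agrees with Step 2, and $h_{3/4}$ is the identity. Here $\xi=2b_{2s-1/2}$, so $\|\xi'\|_*^2\lesssim H(2s-\frac12)$ by \eqref{zeta}.

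Let $h$ be the welding that produces $\widehat Y$. It is the boundary value of a conformal map from the part of the cap beyond $y=1$ onto a flat half-cylinder. The cap contains the flat collar up to $y=\pi/2$. By Schwarz reflection, $h$ thus extends univalently to a strip of half-width $\pi/2-1$, and so $|h''/h'|\lesssim1$.

For $\frac34\le s\le1$ define $h_s$ by $h_s'=(h')^\tau$, with $\tau=(4s-3)^2$. The function $\rho=h_s'\circ h_s^{-1}$ is $C\tau$-Lipschitz, and $\int dx/\rho=\ell(Y)$ over a period. By symmetry we may restrict the double integral to pairs with $\rho(x+t)\ge\rho(x)$. This gives
\[
\|\log\rho\|_*^2\le2\iint\frac{\log^2(1+C\tau|t|/\rho(x))}{t^2}\,dt\,dx\lesssim\tau\,\ell(Y).
\]
Since $\xi'=(\tau'/\tau)\log\rho$, we get $\|\xi'\|_*^2\lesssim(\tau'^2/\tau)\,\ell(Y)\lesssim\ell(Y)$. The path ends at $\widehat Y$, and \eqref{capcost} follows.

\subsection{The Potential}

For a large absolute constant $K$, define
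\[
\Phi_j(X)=\inf_{Y\in\Rl}\big[\,d(X,Y)^2+KV_j(Y)\,\big].
\]
By continuity, $Y$ may also be taken in the closure of $\Rl$. We have $\Phi_m\ge-CKn$ and $\Phi_0(X_0)\le KV_0(X_0)$.

\paragraph{Each Step Is Paid For.} {\em With $\Phi=\Phi_{j-1}$, we have $I_j\lesssim1+\Phi(X_{j-1})-\Phi(X_j)$.}

Let $X(t)$ and $Y(t)$ be flow lines of $-\nabla\ell$ in $\Rl$, with $X(0)=X_{j-1}$. Put
\[
e(t)=d(X(t),Y(t))^2+KV(Y(t)).
\]
By Section~\ref{mono}, $\dot e\le-2g(X(t),Y(t))$. The same holds from any starting time, so $\Phi$ is nonincreasing along the flow. By \eqref{cost} we may therefore assume that the step lasts longer than time $2$. It then suffices to show that $\ell(X(2))\lesssim\Delta$, where $\Delta=1+\Phi(X(0))-\Phi(X(2))$.

Choose $Y(0)$ with $e(0)\le\Phi(X(0))+1$. Since $e(2)\ge\Phi(X(2))$, there is a time $t\in[1,2]$ at which $X=X(t)$ and $Y=Y(t)$ satisfy
\[
g(X,Y)\le\Delta,\qquad e(t)\le\Phi(X)+\Delta .
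\]
Suppose $\ell(Y)\ge1$. Then $r(Y)\le r_0$ by \eqref{rate}, so Section~\ref{cut} supplies a capping $\widehat Y$. Use it as a competitor for $\Phi(X)$. By \eqref{drop} and \eqref{capcost},
\[
\Phi(X)\le e(t)+C\big(\Delta+\ell(Y)\big)-K\big(c\,\ell(Y)-C\big).
\]
The constants $c$ and $C$ here do not depend on $K$. Fix $K$ with $Kc\ge C+1$. Then $\ell(Y)\lesssim\Delta$, and this is also true if $\ell(Y)<1$. By \eqref{sqrt}, $\ell(X(2))\le\ell(X)\lesssim\Delta$, as required.

\paragraph{Passing to the Next Curve.} {\em We have $\Phi_j(X_j)\le\Phi_{j-1}(X_j)+C$.}

If $\ell(Y)\le1$, then the flow line from $Y$ to the noded surface has $\int\ell\,dt\lesssim1$. By \eqref{lip} and \eqref{switch},
\begin{equation}\label{near}
|V_j(Y)-V_{j-1}(Y)|\lesssim1 .
\end{equation}
Now take any competitor $Y$ for $\Phi_{j-1}(X_j)$, and let it flow until $\ell\le1$. This does not increase $V_{j-1}$. Nor does it increase the distance to $X_j$, since $\ell$ is convex and $\ell(X_j)\le1$. Then apply \eqref{near}.

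\paragraph{Comparison with Volume.} Summing the last two statements over $j$ and using \eqref{EI} gives
\begin{equation}\label{lower}
E\le C(n+m)+C\,V_0(X_0).
\end{equation}
In the other direction, \eqref{lip} and \eqref{near} give $|V_{j-1}(X_{j-1})-V_j(X_j)|\lesssim1+I_j$. Also $V_m(X_m)=V(X_m,X_0)\lesssim\sum I_j$, by \eqref{lip}. Hence $V_0(X_0)\lesssim E$.

By definition, $V_0(X_0)$ is the limit of $V(X_0,\psi X_0)$ along our subsequence of exponents. Write $\vol=\vol(X_0,\psi X_0)$. Far enough along the subsequence, \eqref{dV} gives
\[
n+\vol\ \lesssim\ E\ \lesssim\ n+m+\vol .
\]
To remove $m$, note that the quasi-Fuchsian manifold eventually has $m$ distinct very short geodesics. The boundary of the Margulis tube of each one meets the convex core. This gives $m$ disjoint embedded balls of definite radius in the unit neighborhood of the core. That neighborhood has volume at most $\vol+Cn$, because the area of the boundary of the core and the length of its bending lamination are both $\lesssim n$ \cite{Bd}. So $m\lesssim n+\vol$.

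Every sequence of exponents with $\min|k_j|\to\infty$ thus has a subsequence along which $E\asymp n+\vol$, with the same constants. The comparison therefore holds for all sufficiently large exponents. This completes the proof of the Main Theorem.

\paragraph{Comparison with the Pants Graph.} We now prove the Corollary. Suppose a curve is repeated with no crossing curve in between. By Riera's formula it still has length at most $1$, so the step does nothing. Deleting all such repetitions leaves a reduced list, and changes $L$ and $E$ by at most $2m$. By the triangle inequality it does not increase $\sum d_P(p_{j-1},p_j)$. So assume the list is reduced, and call this sum $D$.

Any two triangulations of an $n$-gon differ by at most $2n$ flips. By the choice of $X_0$ and by \eqref{pants},
\[
V_0(X_0)\le V_0(p_0)+Cn,\qquad V_m(p_m)=V(p_m,X_0)\le C(n+D).
\]
Since $\al_j\in p_j$, equations \eqref{pants} and \eqref{switch} give
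\[
V_{j-1}(p_{j-1})\le V_j(p_j)+C\,d_P(p_{j-1},p_j).
\]
Hence $V_0(X_0)\le C(n+D)$. The Corollary follows from \eqref{lower} and Section~\ref{LE}.

\end{document}
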